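\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGt}{\widetilde{\mathcal{G}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fh}{\mathfrak{hol}}
\newcommand{\fht}{\widetilde{\mathfrak{hol}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\numberwithin{equation}{section}

\title[Conformal and Ambient Holonomy]{A Short Proof that Conformal
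Holonomy Equals Ambient Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{C}ap, Gover, Graham and Hammerl proved that the normal tractor
connection of a conformal manifold has the same infinitesimal holonomy as
the Fefferman-Graham ambient metric, as far as that metric is determined.
This paper gives a short proof of their theorem. Modulo curvature terms
tangent to the level sets of a canonical function, the theorem reduces to
a single eigenvalue equation. The argument is the same in odd and even
dimensions and needs no normal form, gauge fixing or power series
recursion.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A smooth conformal manifold $(M,c)$ of dimension $n\geq 3$ and signature
$(p,q)$ gives rise to two connections on vector bundles of rank $n+2$. One
is the normal connection $\nabla$ on the standard tractor bundle
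$\cT\rightarrow M$ of \cite{BEG}. The other is the Levi-Civita connection
$\nt$ of an ambient metric $\gt$ in the sense of \cite{FG}. \v{C}ap,
Gover, Graham and Hammerl \cite{CGGH} showed that their infinitesimal
holonomies coincide. Our purpose is to derive this directly from the
defining properties of $\gt$.

We need some notation to state the result. Let $\pi:\cG\rightarrow M$ be
the bundle of pairs $(x,g_x)$ with $g\in c$, with fibers $\cG_x$ and
dilations $\delta_s(x,g_x)=(x,s^2g_x)$. The domain of $\gt$ is a
dilation-invariant neighborhood $\cGt$ of $\cG=\cG\times\{0\}$ in
$\cG\times\R$. Following \cite{CG}, we regard an element of $\cT_x$ as a
section $U$ of $T\cGt$ over $\cG_x$ such that $\delta_s^*U=s^{-1}U$. Such
a section is determined by its value at any one point $z\in\cG_x$, and this
gives an isomorphism
$$
\ev_z:\End\cT_x\rightarrow\End T_z\cGt.
$$
Write $R$ and $\Rt$ for the curvatures of $\nabla$ and $\nt$, viewed as
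endomorphism-valued 2-forms. The infinitesimal holonomies to be compared
are
\begin{align}
\fh_x&=\Span_\R\big\{\nabla_{\eta_k}\cdots\nabla_{\eta_3}
\big(R(\eta_1,\eta_2)\big)(x):k\geq 2,\ \eta_l\in\fX(M)\big\},
\label{hol}\\
\fht_z&=\Span_\R\big\{\nt_{\xi_k}\cdots\nt_{\xi_3}
\big(\Rt(\xi_1,\xi_2)\big)(z):k\geq 2,\ \xi_l\in\fX(\cGt)\big\}.
\label{ambhol}
\end{align}
For $n$ odd the vector fields $\xi_l$ are arbitrary. For $n$ even, $c$
determines only a finite jet of $\gt$ along $\cG$, and all but at most
$n/2-2$ of the $\xi_l$ are required to be tangent to $\cG$ at every point
of $\cG$.

\begin{theorem}[\cite{CGGH}]\label{main}
For every conformal manifold $(M,c)$ of dimension $n\geq 3$, every ambient
metric for $(M,c)$, and all $x\in M$ and $z\in\cG_x$, one has
$$
\ev_z(\fh_x)=\fht_z.
$$
\end{theorem}

As noted in \cite{CGGH}, it follows that the two restricted holonomy groups
agree when $n$ is odd and the data are real-analytic. The even-dimensional
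case was applied in \cite{LL} to the ambient obstruction tensor.

The theorem was preceded by the extension theorem for parallel tractors of
\cite{GW}. Its proof in \cite{CGGH} rests on the formulas of \cite{GP}
relating ambient curvature and derivatives to tractor calculus. It proceeds
by an induction in which Laplacians of iterated derivatives of $\Rt$ are
reduced to quadratic terms, followed by a second induction if $n$ is even.

The work closest to ours is that of Hammerl
\cite[Proposition 2.1 and \S2.3]{H}, who compares the holonomies by means
of the Yang-Mills equation satisfied by $\nt$. He puts $\gt$ in normal
form and chooses a frame which is parallel along coordinate rays in $M$,
dilation orbits and transverse curves. He then solves recursively for the
Taylor coefficients of the connection form (compare \cite{GLWZ}), and
translates between these coefficients and derivatives of curvature. His
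aim is to go beyond the order at which $\gt$ becomes ambiguous, but the
recursion, stopped before that order, also yields Theorem~\ref{main}.

We start from the same equation: in normal form and in Hammerl's frame,
\eqref{ym} and \eqref{degree} below combine to the first equation of
\cite[(1)]{H}. The simplification is that the equation need not be solved.
Let $T$ be the generator of the dilations. We use $r=\frac12\gt(T,T)$ as a
coordinate, and work modulo the curvature and its derivatives along
\emph{all} level sets of $r$, rather than along $\cG$ alone. The nonlinear
part of the equation then drops out. What is left says that the remaining
curvature components lie in the eigenspace of $r\nt_{\pa_r}$ for the
eigenvalue $n/2-2$. Modulo $r^N$ the only possible eigenvalues are
$0,\ldots,N-1$, so these components vanish. Thus the normal form, the
frame, the recursion and the translation back to curvature are all
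avoided. We do not even use that $\fh_x$ is a Lie algebra.

The tools themselves are familiar. The function $r$ is a standard device
in ambient calculations \cite{FG}, \cite{CG}, and the eigenvalue argument
is the usual one for indicial roots. Modules of sections are used to study
holonomy in \cite{CGGH}, and iterated brackets in \cite[\S II.10]{KN}.

In \S\ref{ambient} we recall the definition of an ambient metric and derive
two identities for its curvature. The proof of Theorem~\ref{main} is in
\S\ref{holonomy}.

\section{Ambient Curvature and Tractors}\label{ambient}

Let $\rho$ be the coordinate on the second factor of $\cG\times\R$. As in
\cite{CGGH}, an ambient metric is a smooth metric $\gt$ of signature
$(p+1,q+1)$ on $\cGt$ such that:
\begin{enumerate}
\item $\delta_s^*\gt=s^2\gt$ for $s>0$;
\item $\gt(X,Y)=g_x(\pi_*X,\pi_*Y)$ for $X,Y\in T_{(x,g_x)}\cG$;
\item $\nt_\xi T=\xi$ for all $\xi$;
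\item $\Ric(\gt)$ is $O(\rho^\infty)$ if $n$ is odd, and $O(\rho^{n/2-1})$
if $n$ is even.
\end{enumerate}
For $n$ even there is also a condition on the leading coefficient of
$\Ric(\gt)$, which does not enter our argument. To treat both parities
together, fix an integer $N\geq 0$ which is arbitrary if $n$ is odd and
equal to $n/2-2$ if $n$ is even. In either case
\begin{equation}\label{N}
\Ric(\gt)=O(\rho^{N+1}),\qquad n/2-2\notin\{0,1,\ldots,N-1\}.
\end{equation}

In the realization of $\cT$ used to state Theorem~\ref{main}, the normal
tractor connection is given by
\begin{equation}\label{connection}
\nabla_\eta U=\nt_{\overline{\eta}}\,U,
\end{equation}
where $\overline{\eta}$ is any dilation-invariant vector field on $\cG$
projecting to $\eta$; see \cite{CG}. This is all we need to know about
tractors.

Condition (3) has three immediate consequences. First, $\Rt(\xi,\zeta)T=0$
because $\nt$ is torsion-free, so pair symmetry gives
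\begin{equation}\label{TR}
\Rt(T,\cdot)=0.
\end{equation}
Second, $\nt_T\xi=\cL_T\xi+\xi$ for vector fields $\xi$, so $\nt_T$ is the
Lie derivative $\cL_T$ on endomorphism fields. Call a tensor field $E$
homogeneous of degree $w$ if $\cL_TE=wE$. Then
\begin{equation}\label{euler}
\nt_TE=wE\quad\text{for an endomorphism field $E$ of degree $w$.}
\end{equation}
Note that $\nt$ and $\Rt$ are dilation-invariant by (1). Third, the
function $r=\frac12\gt(T,T)$ satisfies $\grad r=T$. It vanishes on $\cG$
by (2) and $dr\neq 0$, so near $\cG$ it is a nonvanishing multiple of
$\rho$.

Now fix $x\in M$ and $z\in\cG_x$. Choose coordinates $x^1,\ldots,x^n$ near
$x$ and a metric $g\in c$, and define $t$ on $\cG$ by $t(y,s^2g_y)=s$ for
$s>0$. Pull these functions back to $\cG\times\R$. Together with $r$ they
form a coordinate system
$$
x^0=t,\quad x^1,\ldots,x^n,\quad x^\infty=r
$$
on a neighborhood $\cU$ of $z$ in which $\cG$ is given by $r=0$. The
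functions $t$, $x^i$, $r$ have degrees $1$, $0$, $2$, so
\begin{equation}\label{T}
T=t\pa_0+2r\pa_\infty.
\end{equation}
We let $i,j$ range over $1,\ldots,n$, let $a,b$ range over $0,\ldots,n$,
and let capital indices range over all $n+2$ values. Indices are only
labels: $\nt_A$ means $\nt_{\pa_A}$, and
$$
\Rt_{AB}=\Rt(\pa_A,\pa_B),\qquad \Rt^{AB}=\Rt(\grad x^A,\grad x^B)
$$
are endomorphism fields on $\cU$. By \eqref{TR}, $\Rt^{\infty B}=0$.

Set $v=|\det(\gt_{AB})|^{1/2}$. The divergence of $\Rt$, like that of any
bundle-valued 2-form, has components $v^{-1}\sum_A\nt_A(v\Rt^{AB})$.
(The Christoffel symbols satisfy $\sum_A\Gamma^A_{AC}=\pa_C\log v$ and
$\sum_{A,C}\Gamma^B_{AC}\Rt^{AC}=0$.) The contracted second Bianchi
identity expresses this divergence linearly in $\nt\Ric(\gt)$, so it is
$O(r^N)$ by \eqref{N}. This is the Yang-Mills equation. Since
$\Rt^{\infty j}=0$, its $j$th component reads
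\begin{equation}\label{ym}
\nt_0V^j+\sum_i\nt_i(v\Rt^{ij})=O(r^N),\qquad\text{where }V^j=v\Rt^{0j}.
\end{equation}

Finally we find the degree of $V^j$. The volume form
$v\,dt\wedge dx^1\wedge\cdots\wedge dx^n\wedge dr$ has degree $n+2$, so $v$
has degree $n-1$. The fields $\grad t$ and $\grad x^j$ have degrees $-1$
and $-2$, so $\Rt^{0j}$ has degree $-3$. Hence \eqref{euler} gives
\begin{equation}\label{degree}
\nt_TV^j=(n-4)V^j.
\end{equation}

\section{Holonomy}\label{holonomy}

Let $\cE$ be the space of smooth endomorphism fields on $\cU$. Regard its
elements and the $\nt_A$ as operators on $\fX(\cU)$. Then
$[\nt_A,\nt_B]=\Rt_{AB}$, and for $E\in\cE$ the commutator $[\nt_A,E]$ is
the covariant derivative $\nt_AE$. By a \emph{word} we mean an element of
$\cE$ of the form
$$
\nt_{a_k}\cdots\nt_{a_3}\Rt_{a_1a_2}
=[\nt_{a_k},\ldots[\nt_{a_3},[\nt_{a_1},\nt_{a_2}]]\ldots],
\qquad k\geq 2,\quad 0\leq a_l\leq n.
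$$
Thus a word involves only directions tangent to the level sets of $r$.
Define
$$
\cH=\Span_{C^\infty(\cU)}\{\text{words}\},\qquad
\cH_m=\cH+r^m\cE\quad(m\geq 0).
$$
Each $\nt_a$ takes words to words and $\pa_ar=0$. Each word is
homogeneous, of degree minus the number of its indices equal to $0$.
Therefore, using \eqref{euler},
\begin{equation}\label{stable}
\nt_a\cH_m\subset\cH_m,\qquad \nt_T\cH_m\subset\cH_m,\qquad
r\cH_m\subset\cH_{m+1}.
\end{equation}

We claim that
\begin{equation}\label{value}
\{E(z):E\in\cH_1\}=\{E(z):E\in\cH\}=\ev_z(\fh_x).
\end{equation}
The first equality holds because $r(z)=0$. On $\cG$ the $\pa_i$ are
invariant lifts of the coordinate fields of $M$. So by \eqref{connection},
the words with no index $0$ restrict on $\cG$ to the tractor endomorphisms
$\nabla_{i_k}\cdots\nabla_{i_3}\big(R(\pa_{i_1},\pa_{i_2})\big)$. By the
Leibniz rule, the values of these at $x$ span $\fh_x$. All other words
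vanish on $\cG$. Indeed, $\pa_0=t^{-1}T$ on $\cG$, so the innermost index
$0$ produces a field vanishing on $\cG$, either by \eqref{TR} or by
\eqref{euler} with $w=0$, and the remaining derivatives are tangent to
$\cG$. This proves \eqref{value}.

Since the $\pa_a$, cut off away from $z$, are vector fields on $\cGt$
tangent to $\cG$, equation \eqref{value} gives the inclusion
$\ev_z(\fh_x)\subset\fht_z$. The opposite inclusion will follow from a
statement about the undifferentiated curvature.

\begin{theorem}\label{curv}
For all $\xi,\zeta\in\fX(\cU)$ one has $\Rt(\xi,\zeta)\in\cH_N$.
\end{theorem}

\begin{proof}
It suffices to show that every $\Rt^{AB}$ lies in $\cH_N$. We know that
$\Rt^{\infty B}=0$. Since $dr(\grad x^i)=Tx^i=0$, each $\grad x^i$ is a
combination of the $\pa_a$, and so $\Rt^{ij}\in\cH$. By skew symmetry it
remains to show that $V^j\in\cH_N$.

By \eqref{T} and \eqref{stable}, the operator
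$$
\Theta=r\nt_\infty=\tfrac12\big(\nt_T-t\nt_0\big)
$$
preserves $\cH_N$, so it acts on the vector space $\cE/\cH_N$. Equation
\eqref{ym} shows that $\nt_0V^j\in\cH_N$. Hence by \eqref{degree},
$$
\Theta V^j\equiv\lambda V^j \pmod{\cH_N},\qquad \lambda=n/2-2.
$$
Now $(\Theta-m)\,r^m\nt_\infty^{\,m}=r^{m+1}\nt_\infty^{\,m+1}$, so that
$r^N\nt_\infty^{\,N}=\Theta(\Theta-1)\cdots(\Theta-N+1)$. Consequently
$$
0\equiv r^N\nt_\infty^{\,N}V^j\equiv
\lambda(\lambda-1)\cdots(\lambda-N+1)\,V^j \pmod{\cH_N}.
$$
The numerical factor, which is $1$ if $N=0$, is nonzero by \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the linear operators $X$ on $\fX(\cU)$ which satisfy
$$
[X,\cH_N]\subset\cH_N\qquad\text{and}\qquad[\nt_\infty,X]\in\cH_N.
$$
By the Jacobi identity they are closed under commutators. They include the
$\nt_a$, by \eqref{stable} and Theorem~\ref{curv}, and hence they include
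all words. Thus $\nt_\infty\cH\subset\cH_N$, and so
\begin{equation}\label{loss}
\nt_\infty\cH_{m+1}\subset\cH_m,\qquad 0\leq m\leq N.
\end{equation}

A vector field $\xi$ on $\cU$ is tangent to $\cG$ exactly when its
$\pa_\infty$-component is a multiple of $r$. So for $0\leq m\leq N$,
\eqref{stable} and \eqref{loss} show that $\nt_\xi$ maps $\cH_{m+1}$ into
$\cH_m$ for every $\xi$, and into $\cH_{m+1}$ if $\xi$ is tangent to $\cG$.
Likewise, by Theorem~\ref{curv}, $\Rt(\xi_1,\xi_2)$ always lies in $\cH_N$,
and it lies in $\cH+r\cH_N\subset\cH_{N+1}$ if both fields are tangent to
$\cG$. Starting from $N+1$, the subscript therefore drops by at most one
for each field which is not tangent to $\cG$. If there are at most $N$
such fields among $\xi_1,\ldots,\xi_k$, then
$$
\nt_{\xi_k}\cdots\nt_{\xi_3}\big(\Rt(\xi_1,\xi_2)\big)\in\cH_1,
$$
and by \eqref{value} its value at $z$ lies in $\ev_z(\fh_x)$. This covers
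every generator in \eqref{ambhol}: for $n$ even $N=n/2-2$, and for $n$ odd
we may take $N=k$. Hence $\fht_z\subset\ev_z(\fh_x)$.
\end{proof}

\begin{thebibliography}{GLWZ}

\bibitem[BEG]{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, {\it
Thomas's structure bundle for conformal, projective and related
structures}, Rocky Mountain J. Math. {\bf 24} (1994), 1191--1217.

\bibitem[\v{C}G]{CG} A. \v{C}ap and A. R. Gover, {\it Standard tractors and
the conformal ambient metric construction}, Ann. Global Anal. Geom.
{\bf 24} (2003), 231--259, {\tt arXiv:math/0207016}.

\bibitem[\v{C}GGH]{CGGH} A. \v{C}ap, A. R. Gover, C. R. Graham and
M. Hammerl, {\it Conformal holonomy equals ambient holonomy}, Pacific J.
Math. {\bf 285} (2016), 303--318, {\tt arXiv:1504.00914}.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it The Ambient Metric},
Princeton University Press, 2012, {\tt arXiv:0710.0919}.

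\bibitem[GLWZ]{GLWZ} A. R. Gover, E. Latini, A. Waldron and Y. Zhang, {\it
Conformally compact and higher conformal Yang-Mills equations},
{\tt arXiv:2311.11458}.

\bibitem[GP]{GP} A. R. Gover and L. J. Peterson, {\it Conformally invariant
powers of the Laplacian, $Q$-curvature, and tractor calculus}, Comm. Math.
Phys. {\bf 235} (2003), 339--378, {\tt arXiv:math-ph/0201030}.

\bibitem[GW]{GW} C. R. Graham and T. Willse, {\it Parallel tractor
extension and ambient metrics of holonomy split $G_2$}, J. Diff. Geom.
{\bf 92} (2012), 463--505, {\tt arXiv:1109.3504}.

\bibitem[H]{H} M. Hammerl, {\it Ambient metrics with prescribed holonomy},
preprint, 2026, {\tt arXiv:2612.22578}.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\it Foundations of
Differential Geometry, I}, Interscience Publishers, 1963.

\bibitem[LL]{LL} T. Leistner and A. Lischewski, {\it The ambient
obstruction tensor and conformal holonomy}, Pacific J. Math. {\bf 290}
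(2017), 403--436, {\tt arXiv:1511.07214}.

\end{thebibliography}
\end{document}
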